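\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\seq}[1]{\overline{#1}}
\newcommand{\imp}{\Rrightarrow}
\newcommand{\oeq}{\simeq}
\newcommand{\noeq}{\not\simeq}
\newcommand{\velim}{\rightarrow_{\mathrm{ve}}}
\newcommand{\sub}{\trianglelefteq_P}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\lRes}{\ell\mathrm{Res}}
\newcommand{\M}{\mathcal{M}}

\title{A Short Proof that SCAN Derivations\\ Yield First-Order Witnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A witness for an existential second-order formula is an instantiation of its quantified predicates that produces an equivalent formula.
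Achammer, Hetzl and Schmidt extract first-order witnesses from terminating runs of the SCAN algorithm whose purified clause deletions satisfy an acyclicity condition.
We give a short semantic proof of their theorem, for the same derivations and the same witnesses.
The proof evaluates positive and negative occurrences of the eliminated predicate separately and then uses one induction on path length.
A variation recovers their fixpoint and resolution witnesses and proves, for finite clause sets, their conjecture that a first-order witness exists even without acyclicity.
\end{abstract}

\section{Introduction}

\emph{Second-order quantifier elimination} asks for a first-order equivalent of a formula $\exists \seq{X}\,\varphi$ with first-order $\varphi$ \cite{GO92,GSS08}.
In the \emph{witnessed} form of the problem the equivalent has to be an instance of $\varphi$, that is, one looks for first-order predicates $\seq{\beta}$ with
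\[
  \exists \seq{X}\,\varphi \;\equiv\; \varphi[\seq{X} \leftarrow \seq{\beta}].
\]
For example, $\exists X\,((X(a) \lor H(a)) \land \neg X(b))$ is equivalent to $a \noeq b \lor H(a)$, and $\lambda u.\, u \noeq b$ is a witness.

Ackermann's Lemma \cite{Ack35} reads a witness off a formula of suitable shape.
The SCAN algorithm of Gabbay and Ohlbach \cite{GO92} instead adds resolvents to a clause set and deletes a clause once it is \emph{purified}, meaning that its resolvents upon a chosen literal are redundant.
Achammer, Hetzl and Schmidt \cite{AHS25} showed that a terminating run determines a possibly infinite witness.
In \cite{AHS26} they record in a graph which clause subsumes which resolvent.
Their main result is that if these graphs are acyclic, then finitely many iterations of an explicit operator give a first-order witness.
The proof in \cite{AHS26}, which is the only one we know of, is syntactic.
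It expands the iterates into clauses and shows that all the resulting clauses are reached from the given ones by chains of subsumptions.

We give a shorter proof that works in a single model.
Suppose that a clause is deleted upon a literal $\neg X(\seq{t})$.
The iterates define an increasing chain $\emptyset = A_0 \subseteq A_1 \subseteq \cdots$ of subsets of the interpretation of $X$.
We evaluate the positive $X$-literals in $A_j$ and leave all other literals, including the negative $X$-literals, as they are.
If a clause fails at stage $j+1$, then one of its resolvents fails at stage $j$, and so does the clause subsuming that resolvent.
Each such move follows an edge of the graph, so nothing fails once $j$ reaches the length of the longest path.
This argument uses no property of subsumption except soundness.

The calculus, the graph, the operator and the reduction to a single deletion step are all from \cite{AHS25,AHS26}.
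Repairing a model by changing truth values in one direction, with resolvents certifying that no other clause is lost, is the standard argument for blocked clauses \cite{Kul99}.
It was lifted to first-order logic by Kiesl et al.\ \cite{KSSTB17}, extended to implied resolvents by Kiesl and Suda \cite{KS17}, and taken to higher-order logic by Blanchette and Vukmirovi\'c \cite{BV23}.
Treating the two polarities of a predicate separately is familiar from Lyndon's interpolation theorem \cite{Lyn59}.
Our contribution is to apply these ideas to the finite iterates, together with a second construction that needs no acyclicity.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:scan} recalls the definitions of \cite{AHS26}.
Section~\ref{sec:fo} contains the complete proof of the main theorem (Theorem~\ref{thm:main}) and uses no result of \cite{AHS25,AHS26}.
Section~\ref{sec:arbitrary}, which is not needed for that proof, treats derivations with cycles.
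Section~\ref{sec:discussion} compares the two proofs and examines the hypotheses.

\section{Preliminaries}\label{sec:prelim}

We work in classical logic with equality $\oeq$.
A \emph{clause} is a finite set of literals, taken up to renaming of variables.
A \emph{clause set} may be infinite and stands for the conjunction of the universal closures of its clauses.
The dual of a literal $L$ is $L^\perp$, and an \emph{$L$-literal} is a literal with the predicate and sign of $L$.
For tuples of terms, $\seq{t} \noeq \seq{s}$ is the disjunction of the componentwise disequations.
We write $\varphi \imp \psi$ if $\varphi \to \psi$ is valid, and $\varphi \equiv \psi$ if both directions are.

A structure $\M$ also interprets the predicate variables, and $\M[X \leftarrow A]$ is $\M$ with $X$ reinterpreted as $A$.
An \emph{environment} $\theta$ assigns elements to the individual variables, and $\seq{t}^{\,\theta}$ is the value of $\seq{t}$ under $\theta$.
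A \emph{predicate} is an expression $\beta = \lambda \seq{u}.\,\varphi$ without free individual variables.
It is \emph{first-order} if $\varphi$ is a finite formula that quantifies only over individuals, and it defines a relation $\beta^{\M}$.
A \emph{predicate substitution} replaces predicate variables by predicates, and $\sigma\tau$ means first $\sigma$, then $\tau$.
As usual, $\M \models \varphi[X \leftarrow \beta]$ if and only if $\M[X \leftarrow \beta^{\M}] \models \varphi$, and predicate substitutions preserve $\imp$.

Throughout, $\seq{X}$ is the tuple of predicate variables to be eliminated.
A \emph{witness} for $\exists \seq{X}\,N$ is a predicate substitution $\sigma$ with domain in $\seq{X}$ such that $\exists \seq{X}\,N \equiv N\sigma$.
It is \emph{first-order} if all predicates in its range are.

\section{The SCAN Algorithm}\label{sec:scan}

All notions in this section are those of \cite[Sections 3--6]{AHS26}.

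\subsection{Purification}

A \emph{pointed clause} is a clause with one designated literal, which we underline.
Let $P = \underline{L(\seq{t})} \lor C$, where $L$ is an $X$-literal for some $X$ in $\seq{X}$.
If a clause $S$ contains the literal $K = L(\seq{s})^\perp$, we rename $S$ apart from $P$ and form the \emph{resolvent}
\[
  \Res(P, S[\underline{K}]) \;:=\; \seq{t} \noeq \seq{s} \,\lor\, C \,\lor\, (S \setminus \{K\}).
\]
\emph{Variable elimination} is the rewriting $v \noeq r \lor E \velim E[v \leftarrow r]$, where the variable $v$ is not a proper subterm of $r$.
We write $S \sub E$ if there are a clause $E'$ with $E \velim^\ast E'$ and a substitution $\rho$ such that $S\rho \subseteq E'$ and $\rho$ is injective on the $L^\perp$-literals of $S$.
This is the relation $\trianglelefteq_{L^\perp,\mathrm{ve}}$ of \cite{AHS26}.

\begin{definition}\label{def:purified}
$P$ is \emph{purified} in a clause set $N$ if for every $S \in N$ and every $L^\perp$-literal $K \in S$ there is an $S_K \in N$ with $S_K \sub \Res(P, S[\underline{K}])$.
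A choice of these clauses determines the \emph{purification subsumption graph}, with vertex set $N$ and edges $S \to S_K$.
If for some choice this graph is acyclic and its longest path has length $k \in \mathbb{N}$, then $P$ is \emph{$k$-acyclically purified} in $N$.
\end{definition}

\subsection{Derivations}

The calculus has three inference rules.
Constraint resolution forms resolvents as above, on any literal.
Constraint factoring derives $\seq{t} \noeq \seq{s} \lor E \lor L(\seq{t})$ from $E \lor L(\seq{t}) \lor L(\seq{s})$.
Both are sound, by a case distinction on $\seq{t} \oeq \seq{s}$.
Constraint elimination derives $E\rho$ from $\seq{t} \noeq \seq{s} \lor E$, where $\rho$ is a most general unifier of $\seq{t}$ and $\seq{s}$.
It is sound because it takes an instance and drops false literals.

\begin{definition}
A \emph{derivation} $D$ from $N$ is a sequence of clause sets $N = N_0, \dots, N_m$ in which each $N_i$ is obtained from $N_{i-1}$ by a specified step of one of the following kinds.
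\begin{enumerate}
  \item \emph{Equivalence steps:} add the conclusion of an inference, delete a tautology or a clause subsumed by another one, or rewrite a clause by $\velim$. In each case $N_{i-1} \equiv N_i$.
  \item \emph{Extended purity deletion:} delete all clauses containing a variable $X$ of $\seq{X}$, provided that each of them contains a positive $X$-literal, or that each of them contains a negative one.
  \item \emph{Purified clause deletion:} pass from $N_{i-1} = N_i \uplus \{P_i\}$ to $N_i$, where $P_i$ is purified in $N_i$.
\end{enumerate}
$D$ is \emph{$\seq{X}$-eliminating} if no variable of $\seq{X}$ occurs in $N_m$.
We write $I(D)$ for the set of indices of steps of the third kind.
An \emph{acyclic purification annotation} is a function $f \colon I(D) \to \mathbb{N}$ such that each $P_i$ is $k$-acyclically purified in $N_i$ for some $k \le f(i)$.
\end{definition}

\subsection{Witness Construction}

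Write $P = \underline{L(\seq{t})} \lor C_0 \lor \bigvee_{i=1}^p L(\seq{t_i})^\perp$, where $C_0$ has no $L^\perp$-literals, and let $\seq{v}$ list the variables of $P$.
For a predicate $\beta$ of the arity of $X$ put
\begin{equation}\label{eq:alpha}
  \alpha_P(\beta) \;:=\; \lambda \seq{u}.\; L(\seq{u})^\perp \land \forall \seq{v}\,\Bigl(\seq{u} \noeq \seq{t} \lor C_0 \lor \bigvee_{i=1}^p \beta(\seq{t_i})\Bigr),
\end{equation}
and define the first-order predicates
\[
  B_P^0 := \lambda \seq{u}.\,\bot, \qquad B_P^{j+1} := \alpha_P(B_P^j).
\]
In \cite{AHS26} these predicates are written in clause form, which is obtained from \eqref{eq:alpha} by distributing $\lor$ over $\land$ and $\forall$.
Passing to equivalent predicates does not affect whether a substitution is a witness.
Let $\tau_P(\beta)$ be $[X \leftarrow \beta]$ if $L$ is negative and $[X \leftarrow \neg\beta]$ if $L$ is positive.

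\begin{definition}\label{def:witness}
For an equivalence step let $\tau_i$ be the identity.
For an extended purity deletion let $\tau_i$ be $[X \leftarrow \lambda \seq{u}.\,\top]$ in the positive case and $[X \leftarrow \lambda \seq{u}.\,\bot]$ in the negative case.
Given an annotation $f$, let $\tau_i := \tau_{P_i}(B_{P_i}^{f(i)})$ for $i \in I(D)$, and put $\sigma_{\mathrm{fo}}(D,f) := \tau_1 \cdots \tau_m$.
\end{definition}

\section{First-Order Witnesses}\label{sec:fo}

We begin with the reduction to a single deletion step, as in \cite{AHS26}.

\begin{lemma}\label{lem:compose}
Let $D$ be an $\seq{X}$-eliminating derivation from $N$.
For $i \in I(D)$ let $\tau_i$ be any predicate substitution with domain in $\seq{X}$ such that $N_i \imp N_{i-1}\tau_i$, and for the other $i$ let $\tau_i$ be as in Definition~\ref{def:witness}.
Then $\sigma = \tau_1 \cdots \tau_m$ is a witness for $\exists \seq{X}\,N$.
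\end{lemma}

\begin{proof}
We have $N_i \imp N_{i-1}\tau_i$ for all $i$.
For equivalence steps this is clear, and in an extended purity deletion $\tau_i$ makes the deleted clauses valid and leaves the others unchanged.
Applying $\tau_{i+1} \cdots \tau_m$ to the $i$-th entailment and chaining the results gives $N_m \imp N\sigma$.
Every step preserves equivalence or removes clauses, so $N \imp N_m$.
As $N_m$ is free of $\seq{X}$, we obtain $\exists \seq{X}\,N \imp N_m \imp N\sigma \imp \exists \seq{X}\,N$.
\end{proof}

Now fix a clause set $N$, a pointed clause $P$ and a model $\M$ of $N$.
Dualizing all $X$-literals and complementing the interpretation of $X$ preserves truth, resolvents and $\sub$, and it interchanges the two cases of $\tau_P$.
So we may assume that
\[
  P = \underline{\neg X(\seq{t})} \lor C.
\]
Let $R$ be the interpretation of $X$ in $\M$.

\begin{definition}
Let $A \subseteq R$ and let $\theta$ be an environment.
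A positive literal $X(\seq{s})$ is \emph{$A$-true} under $\theta$ if $\seq{s}^{\,\theta} \in A$.
Any other literal, including a negative $X$-literal, is $A$-true under $\theta$ if it is true in $\M$ under $\theta$.
A clause is $A$-true if one of its literals is, and \emph{$A$-false} otherwise.
It is \emph{$A$-valid} if it is $A$-true under every environment.
Finally, put
\[
  F(A) := \{\, \seq{d} \in R \mid C \text{ is $A$-true under every $\theta$ with } \seq{t}^{\,\theta} = \seq{d} \,\}.
\]
\end{definition}

Enlarging $A$ preserves $A$-truth, so $F$ is monotone.
Formula \eqref{eq:alpha} says that $\alpha_P(\beta)$ defines $F(A)$ whenever $\beta$ defines $A$.
Hence $B_P^j$ defines the set $A_j := F^j(\emptyset)$, and
\begin{equation}\label{eq:chain}
  \emptyset = A_0 \subseteq A_1 \subseteq A_2 \subseteq \cdots \subseteq R.
\end{equation}

The next lemma leads from $A$-validity back to ordinary truth.

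\begin{lemma}\label{lem:repair}
If $A \subseteq F(A)$ and all clauses of $N$ are $A$-valid, then $\M[X \leftarrow A] \models N \cup \{P\}$.
\end{lemma}

\begin{proof}
Negative $X$-literals remain true when $X$ shrinks from $R$ to $A$.
So every $A$-true literal is true in $\M[X \leftarrow A]$, and this structure satisfies $N$.
It satisfies $P$ because, for each $\theta$, either $\seq{t}^{\,\theta} \notin A$, or $\seq{t}^{\,\theta} \in F(A)$ and $C$ is $A$-true under $\theta$.
\end{proof}

Subsumption is sound for $A$-validity for the usual reasons.

\begin{lemma}\label{lem:sound}
If $S \sub E$ and $S$ is $A$-valid, then $E$ is $A$-valid.
\end{lemma}

\begin{proof}
Let $E$ be $A$-false under $\theta$, and let $E \velim^\ast E' \supseteq S\rho$.
If $v \noeq r \lor E_0$ is $A$-false under $\theta$, then $\theta(v) = r^\theta$, so $E_0[v \leftarrow r]$ is $A$-false under $\theta$ too.
Thus $E'$ is $A$-false under $\theta$, and $S$ is $A$-false under the environment $v \mapsto (v\rho)^\theta$.
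\end{proof}

The following lemma is the core of the proof.

\begin{lemma}\label{lem:core}
If $P$ is $k$-acyclically purified in $N$ and $n \ge k$, then all clauses of $N$ are $A_n$-valid.
\end{lemma}

\begin{proof}
Take a graph as in Definition~\ref{def:purified}, and let $h(S) \le k$ be the length of a longest path starting at $S$.
We show by induction on $j$ that every $S \in N$ with $h(S) \le j$ is $A_j$-valid.

If $h(S) = 0$, then $S$ has no positive $X$-literal, so it is $A_0$-valid because $\M \models S$.

Let $h(S) \le j+1$ and suppose that $S$ is $A_{j+1}$-false under $\theta$.
As $S$ is true in $\M$, it contains a literal $K = X(\seq{s})$ with $\seq{s}^{\,\theta} \in R \setminus F(A_j)$.
By the definition of $F$ we can change $\theta$ on the variables of $P$, which do not occur in $S$, so that $\seq{t}^{\,\theta} = \seq{s}^{\,\theta}$ and $C$ is $A_j$-false.
By \eqref{eq:chain}, $S$ is $A_j$-false as well.
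Hence
\[
  \Res(P, S[\underline{K}]) \;=\; \seq{t} \noeq \seq{s} \,\lor\, C \,\lor\, (S \setminus \{K\})
\]
is $A_j$-false under $\theta$.
But $S_K \sub \Res(P, S[\underline{K}])$ and $h(S_K) \le j$, so this resolvent is $A_j$-valid by the induction hypothesis and Lemma~\ref{lem:sound}, a contradiction.
\end{proof}

This gives the main theorem of \cite[Section 6]{AHS26}.

\begin{theorem}[Achammer, Hetzl and Schmidt]\label{thm:main}
For every $\seq{X}$-eliminating derivation $D$ from $N$ and every acyclic purification annotation $f$ for $D$, the substitution $\sigma_{\mathrm{fo}}(D,f)$ is a first-order witness for $\exists \seq{X}\,N$.
\end{theorem}

\begin{proof}
Let $i \in I(D)$ and $n = f(i)$, and apply the above to $N_i$, $P_i$ and an arbitrary model $\M$ of $N_i$.
By \eqref{eq:chain} we have $A_n \subseteq F(A_n)$, and by Lemma~\ref{lem:core} all clauses of $N_i$ are $A_n$-valid.
Lemma~\ref{lem:repair} gives $\M[X \leftarrow A_n] \models N_{i-1}$, that is, $\M \models N_{i-1}\tau_i$.
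So $N_i \imp N_{i-1}\tau_i$, and $\sigma_{\mathrm{fo}}(D,f)$ is a witness by Lemma~\ref{lem:compose}.
It is first-order because every $\tau_i$ is.
\end{proof}

\begin{example}
Let $P = \underline{\neg X(u)} \lor H(u) \lor X(g(u))$ and $N = \{X(a),\, X(g(a)),\, H(g(a))\}$.
After variable elimination the two resolvents are $H(a) \lor X(g(a))$ and $H(g(a)) \lor X(g(g(a)))$.
So $P$ is $2$-acyclically purified in $N$, with graph
\[
  X(a) \longrightarrow X(g(a)) \longrightarrow H(g(a)).
\]
In a model of $N$, the set $A_1$ consists of the elements of $R$ that satisfy $H$, so it contains the value of $g(a)$.
The set $A_2$ adds the elements of $R$ that $g$ maps into $A_1$, so it also contains the value of $a$.
Deleting $P$ and then applying extended purity deletion yields the witness $\lambda u.\, H(u) \lor H(g(u))$ for $\exists X\,(N \cup \{P\})$.
\end{example}

\section{Witnesses for Arbitrary Derivations}\label{sec:arbitrary}

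We keep $N$, $P$, $\M$, $R$ and $F$ as in Section~\ref{sec:fo}, but now assume only that $P$ is purified in $N$.
The sets $A_j$ may then be too small, and we construct another set to which Lemma~\ref{lem:repair} applies.

\begin{definition}
Let a clause $S$ be $\emptyset$-false under $\theta$, so that only positive $X$-literals of $S$ can be true in $\M$ under $\theta$.
The \emph{trace} of $S$ under $\theta$ is the multiset that has one copy of $\seq{s}^{\,\theta}$ for each true literal $X(\seq{s}) \in S$.
A \emph{trace of $N$} is a trace of a clause of $N$ under some environment.
Let $U \subseteq R$ be the set of tuples that occur in a trace of $N$ which is minimal under multiset inclusion among the traces of $N$.
\end{definition}

Collecting the members of minimal positive clauses is the idea behind Minker's generalized closed world assumption \cite{Min82}.
Here it is applied to the clause instances of $N$ in one model, with multiplicities.

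\begin{lemma}\label{lem:trace}
If $S \sub E$, then every trace of $E$ includes a trace of $S$.
\end{lemma}

\begin{proof}
Let $E$ be $\emptyset$-false under $\theta$, and let $E \velim^\ast E' \supseteq S\rho$ with $\rho$ injective on the positive $X$-literals of $S$.
As in Lemma~\ref{lem:sound}, $E'$ is $\emptyset$-false under $\theta$ and $S$ is $\emptyset$-false under $v \mapsto (v\rho)^\theta$.
Each $\velim$-step preserves the values of all terms under $\theta$ and can only merge literals, so the trace of $E'$ is included in that of $E$.
The substitution $\rho$ maps the true literals of $S$ injectively to true literals of $E'$ with the same argument values, so the trace of $S$ is included in that of $E'$.
\end{proof}

Minimality now takes over the role of acyclicity.

\begin{lemma}\label{lem:U}
All clauses of $N$ are $U$-valid, and $U \subseteq F(U)$.
\end{lemma}

\begin{proof}
Traces of $N$ are finite, and they are nonempty because $\M \models N$.
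So each of them includes a nonempty minimal one and therefore meets $U$.
Under any environment a clause of $N$ is either $\emptyset$-true or has a trace, and in both cases it is $U$-true.

Suppose that $\seq{d} \in U \setminus F(U)$.
Let $T$ be a minimal trace containing $\seq{d}$, say the trace of $S \in N$ under $\theta$, and let $K = X(\seq{s}) \in S$ satisfy $\seq{s}^{\,\theta} = \seq{d}$.
Change $\theta$ on the variables of $P$ so that $\seq{t}^{\,\theta} = \seq{d}$ and $C$ is $U$-false.
Then $C$ has a trace $T_C$ under $\theta$, and $T_C$ does not meet $U$.
Let $T^-$ be $T$ with one copy of $\seq{d}$ removed.
The resolvent $\Res(P, S[\underline{K}])$ is $\emptyset$-false under $\theta$, and its trace is included in the multiset sum $T^- + T_C$.
By Lemma~\ref{lem:trace} this sum includes a trace of $S_K \in N$, and hence a minimal trace $T'$ of $N$.
All members of $T'$ lie in $U$, so $T'$ is included in $T^-$.
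This contradicts the minimality of $T$.
\end{proof}

We can now prove the first conjecture of \cite[Section 9]{AHS26} for finite clause sets.

\begin{theorem}\label{thm:conj}
If $N$ is finite and has an $\seq{X}$-eliminating derivation $D$, then $\exists \seq{X}\,N$ has a first-order witness, which can be computed from $D$.
\end{theorem}

\begin{proof}
All clause sets in $D$ are finite.
By Lemmas~\ref{lem:compose}, \ref{lem:repair} and~\ref{lem:U} it suffices to construct, for each finite $N$, a first-order predicate $\gamma_N$ that defines $U$ in every model of $N$.
Let $q$ bound the number of positive $X$-literals in a clause of $N$.
For $0 \le n \le q$ let $\varphi_n(\seq{z_1}, \dots, \seq{z_n})$ be the disjunction, over all $S \in N$ and all sequences $X(\seq{s_1}), \dots, X(\seq{s_n})$ of distinct literals of $S$, of
\[
  \exists \seq{w}\,\Bigl(\bigwedge_{i=1}^n \bigl(X(\seq{s_i}) \land \seq{z_i} \oeq \seq{s_i}\bigr) \land \bigwedge_{K \in S'} \neg K\Bigr),
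\]
where $\seq{w}$ lists the variables of $S$ and $S'$ consists of the remaining literals of $S$.
This formula says that the multiset of $\seq{z_1}, \dots, \seq{z_n}$ is a trace of $N$.
So $U$ is defined by
\[
  \gamma_N := \lambda \seq{u}.\, \bigvee_{n=1}^{q} \exists \seq{z_1} \dots \exists \seq{z_n}\,\Bigl(\seq{u} \oeq \seq{z_1} \land \varphi_n(\seq{z_1}, \dots, \seq{z_n}) \land \bigwedge_{J \subsetneq \{1, \dots, n\}} \neg\varphi_{|J|}\bigl((\seq{z_j})_{j \in J}\bigr)\Bigr). \qedhere
\]
\end{proof}

\begin{example}
Take $P = \underline{\neg X(u)} \lor X(g(u))$ and $N = \{X(g(g(v)))\}$, an example from \cite[Section 6]{AHS26}.
The graph is a loop and every $A_j$ is empty.
The traces are the singletons of the values of $g(g(v))$, so $U$ is the image of $g \circ g$.
This set satisfies both $N$ and $P$.
\end{example}

The same lemma gives the other two witness theorems of \cite[Sections 4 and 5]{AHS26}.
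Let $\mathrm{gfp}\,\alpha_P$ be the greatest fixpoint predicate of $\alpha_P$.
For fresh constants $\seq{c}$, let $N_P$ be the closure of $\{L(\seq{c})^\perp\}$ under forming resolvents with $P$, and let $\lRes_P$ be the possibly infinite predicate $\lambda \seq{c}.\,N_P$.

\begin{theorem}[Achammer, Hetzl and Schmidt]\label{thm:gfp}
The predicates $\mathrm{gfp}\,\alpha_P$ and $\lRes_P$ are equivalent.
For any $\seq{X}$-eliminating derivation $D$ from $N$, taking $\tau_i = \tau_{P_i}(\mathrm{gfp}\,\alpha_{P_i})$ for all $i \in I(D)$ makes $\tau_1 \cdots \tau_m$ a witness for $\exists \seq{X}\,N$.
\end{theorem}

\begin{proof}
By the Knaster--Tarski theorem \cite{Tar55}, the greatest fixpoint $G$ of the monotone map $F$ is the union of all $A$ with $A \subseteq F(A)$.
It is the relation defined by $\mathrm{gfp}\,\alpha_P$.
Lemma~\ref{lem:U} gives $U \subseteq G$, and therefore:
\begin{equation}\label{eq:G}
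  \text{if $\M$ satisfies a clause set in which $P$ is purified, then all its clauses are $G$-valid.}
\end{equation}
The second claim follows by Lemmas~\ref{lem:repair} and~\ref{lem:compose}.

For the first claim, take any $\M$ and interpret $\seq{c}$ as $\seq{d}$, which does not affect $F$ or $G$.
We show that $\M \models N_P$ if and only if $\seq{d} \in G$.
The set $N_P$ contains all its resolvents with $P$, so $P$ is purified in it.
If $\M \models N_P$, then $X(\seq{c})$ is $G$-valid by \eqref{eq:G}, that is, $\seq{d} \in G$.
Conversely, let $X(\seq{c})$ be $G$-valid.
Resolving a $G$-valid clause $S$ with $P$ upon $X(\seq{s})$ gives a $G$-valid clause: if $\seq{t}^{\,\theta} = \seq{s}^{\,\theta}$, then either this tuple lies in $G = F(G)$ and $C$ is $G$-true, or $S \setminus \{X(\seq{s})\}$ is $G$-true.
So all clauses of $N_P$ are $G$-valid, and they hold in $\M$ because $G \subseteq R$.
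\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection*{Comparison with the Original Proof}

The proof of Theorem~\ref{thm:main} in \cite{AHS26} introduces the transitive closure of $\sub$.
It shows in turn how variable elimination, $\sub$ and this closure commute with resolution.
It then replaces literals by clauses of $B_P^n$, proves by a lexicographic induction on path length and the number of replaced literals that the results are subsumed, and reassembles them by distributivity.
This yields syntactic information that the theorem does not require.
Lemmas~\ref{lem:sound} and~\ref{lem:core} replace all of these steps.
The second induction parameter disappears because $S$ is $A_j$-false as soon as it is $A_{j+1}$-false, so one resolution step suffices however many positive $X$-literals $S$ has.

\subsection*{The Role of Injectivity}

Section~\ref{sec:fo} never uses the injectivity condition in $\sub$.
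Theorem~\ref{thm:main} therefore also holds for ordinary subsumption after variable elimination.
Section~\ref{sec:arbitrary} uses injectivity but not acyclicity.
The two conditions cannot both be dropped.
The clause $X(u) \lor X(v)$ subsumes its resolvents with $\underline{\neg X(a)}$ in the ordinary sense and is satisfiable, but it is inconsistent with $\neg X(a)$.

\subsection*{Infinite Clause Sets}

Theorems~\ref{thm:main} and~\ref{thm:gfp} allow infinite clause sets, whereas Theorem~\ref{thm:conj} needs finiteness.
Let $N$ consist of $\neg X(u) \lor X(g(u))$, $\neg X(b)$ and, for all $n \in \mathbb{N}$, the clauses $X(g^n(a))$ and $b \noeq g^n(a)$.
The first two clauses can be deleted in this order upon their negative literals, and extended purity deletion then eliminates $X$.
Interpret $g$ as the successor function on two disjoint copies of $\mathbb{Z}$, with $a$ and $b$ in different copies.
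Make all predicates other than equality empty and all other functions constant.
This structure satisfies $\exists X\,N$.
By quantifier elimination for the successor function, its definable subsets are finite or cofinite.
A first-order witness would define a set containing every $g^n(a)$, hence a cofinite set.
That set would contain an iterated predecessor of $b$ and be closed under $g$, so it would contain $b$, contradicting $\neg X(b)$.

\section{Conclusion}

A purified clause deletion on a negative literal is undone by shrinking $X$ to a set $A \subseteq F(A)$ for which the remaining clauses are $A$-valid.
Under acyclicity a finite iterate of $F$ is such a set, and this proves the main theorem of \cite{AHS26}.
Without acyclicity one can take the greatest fixpoint of $F$, or the union of the minimal traces, which is first-order definable when the clause set is finite.

\end{document}
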